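\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{exa}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bve}{\mathbf{e}}
\newcommand{\occ}{\mathrm{occ}}

\begin{document}
\title{The Classification of Equirestrictive Permutation Patterns\\
for $01$-Fillings of Rectangles, Ferrers Shapes\\ and Moon Polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for permutation patterns of every length, when two
patterns are avoided by equally many $01$-fillings with at most one
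$1$ in each row and with prescribed row and column sums. For Ferrers
shapes, all equivalences are generated by the exchange of
$12\cdots j\oplus\beta$ with $j\cdots21\oplus\beta$. For rectangles,
they are generated by this exchange and the evident symmetries. This
classifies permutation patterns up to shape-Wilf-equivalence for words
and up to Wilf-equivalence on multiset permutations. The main step is
a classification for partial permutations with prescribed holes, where
the equivalences of Backelin--West--Xin and Stankova--West turn out to
be the only ones up to symmetry. For moon polyominoes it is enough to
count transversals: two distinct patterns are avoided by equally many
transversals of every moon polyomino only if they are $12\cdots k$ and
$k\cdots21$, and their numbers of occurrences are equidistributed only
if they are $12$ and $21$.
\end{abstract}

\section{Introduction}

Crossings and nestings play interchangeable roles in many enumeration
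problems. Chen, Deng, Du, Stanley and Yan \cite{CDDSY} proved that the
sizes of the largest crossing and the largest nesting have a symmetric
joint distribution over matchings and over set partitions. For
permutations, Backelin, West and Xin \cite{BWX} showed that
$12\cdots j$ and $j\cdots21$ are avoided by equally many transversals
of any Ferrers shape, and deduced that $12\cdots j\oplus\beta$ and
$j\cdots21\oplus\beta$ are Wilf-equivalent for every $\beta$.

Krattenthaler \cite{Kra} explained both results as a symmetry between
northeast and southeast chains in fillings of Ferrers shapes. This
symmetry has been established for graphs with given degrees by de Mier
\cite{deMier}, for stack polyominoes by Jonsson \cite{Jon}, and for
moon polyominoes by Rubey \cite{Rubey}; see \cite{GP,BS} for later
work. Kasraoui \cite{Kas} proved that the numbers of northeast and
southeast chains of length two are equidistributed over fillings of a
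moon polyomino with at most one $1$ in each row. Chen, Wang, Yan and
Zhao \cite{CWYZ} showed that mixed statistics, which count some chains
of each kind, have the same distribution.

These results raise the converse question: which other pairs of
patterns behave in this way? Stankova and West \cite{SW} found a second
family for transversals of Ferrers shapes, namely $231\oplus\beta$ and
$312\oplus\beta$. Claesson, Jel\'inek, Jel\'inkov\'a and Kitaev
\cite{CJJK} extended both families to partial permutations. For
permutations of a multiset, all permutation patterns of length three
are equivalent, see Savage and Wilf \cite{SaW}. Jel\'inek and Mansour
\cite{JM} carried the first family over to this setting and classified
word patterns of length at most six. Answering a question of
Zeilberger, Guo, Krattenthaler and Zhang \cite{GKZ} showed that the
second family does not carry over. In each of these settings, as far
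as we know, the list of equivalences has been proved complete only for
patterns of bounded length.

Our objective is to answer the converse question for permutation
patterns of all lengths. For the fillings studied in \cite{Kas,CWYZ},
we show that the symmetry between northeast and southeast chains
generates every nontrivial equivalence, whether the shapes are
rectangles, Ferrers shapes or moon polyominoes. For partial
permutations, the two known families generate every nontrivial
equivalence. For moon polyominoes our result holds already for
transversals. The corresponding problems for transversals of squares
and of Ferrers shapes, that is, classical Wilf-equivalence and
shape-Wilf-equivalence, are not settled here.

Section 2 fixes the notation and states the theorems. Section 3
translates them to words and graphs and counts the equivalence
classes. The theorems on partial permutations, rectangles and Ferrers
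shapes are proved in Section 4, and those on moon polyominoes in
Section 5.

\section{Notation and the Main Results}

A \emph{moon polyomino} is a finite set $\M$ of cells of
$\mathbb{Z}^2$ in which each row and each column is an interval, and
the sets of rows met by any two columns are nested. It is a
\emph{Ferrers shape} if it is justified to the left and to the bottom.
A \emph{filling} of $\M$ places $0$ or $1$ in each cell, with at most
one $1$ per row. Following \cite{CWYZ}, we write $\F(\M,\bve,\s)$ for
the set of fillings with row sums $\bve$ and column sums $\s$. A
\emph{transversal} is a filling with exactly one $1$ in each row and
each column.

Let $p=p_1\cdots p_k$ be a permutation in $S_k$. The \emph{type} of a
sequence of distinct numbers is the permutation order-isomorphic to
it. An \emph{occurrence} of $p$ in a filling is a set of $k$ $1$-cells
in distinct columns whose heights, read from left to right, have type
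$p$, and whose smallest enclosing rectangle lies in $\M$. Occurrences
of $12$ and $21$ are called \emph{NE chains} and \emph{SE chains}. A
filling \emph{avoids} $p$ if it has no occurrence of $p$. Two patterns
are \emph{equirestrictive} on a family of shapes if they are avoided by
equally many members of $\F(\M,\bve,\s)$, for every $\M$ in the family
and all $\bve,\s$. Transversals of a square separate patterns of
different lengths, so we always compare two patterns $p,q\in S_k$.

Put $I_j=12\cdots j$ and $J_j=j\cdots21$. The \emph{complement} $p^c$
has entries $k+1-p_i$. The \emph{direct sum} $\alpha\oplus\beta$
consists of $\alpha$ followed by a copy of $\beta$ whose entries are
increased by the length of $\alpha$. We consider five exchanges, in
which $\beta$ is any permutation, possibly empty:
\[
\begin{array}{llcll}
(\mathrm A)& I_j\oplus\beta\leftrightarrow J_j\oplus\beta, &\quad&
(\mathrm A')& \beta\oplus I_j\leftrightarrow\beta\oplus J_j,\\[3pt]
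(\mathrm B)& 231\oplus\beta\leftrightarrow312\oplus\beta, &&
(\mathrm B')& \beta\oplus231\leftrightarrow\beta\oplus312,\\[3pt]
(\mathrm C)& p\leftrightarrow p^c.
\end{array}
\]
Our first two results concern rectangles and Ferrers shapes.

\begin{thm}\label{thm-rect}
Two patterns are equirestrictive on rectangles if and only if they are
connected by a sequence of exchanges $(\mathrm A)$, $(\mathrm A')$ and
$(\mathrm C)$.
\end{thm}

\begin{thm}\label{thm-ferrers}
Two patterns are equirestrictive on Ferrers shapes if and only if they
are connected by a sequence of exchanges $(\mathrm A)$.
\end{thm}

We deduce them from a theorem on partial permutations. For
$H\subseteq[n]$, a \emph{partial permutation} of length $n$ with hole
set $H$ has a \emph{hole} $\diamond$ at each position in $H$, and a
permutation of $[n-|H|]$ in the other positions. An occurrence of $p$
is a subsequence of length $k$ whose non-hole entries are in the same
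relative order as the corresponding entries of $p$. Let $a_n^H(p)$ be
the number of such partial permutations that avoid $p$. As in
\cite{CJJK}, we call $p$ and $q$ \emph{strongly
$\star$-Wilf-equivalent} if $a_n^H(p)=a_n^H(q)$ for all $n$ and $H$.

\begin{thm}\label{thm-partial}
For $p,q\in S_k$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $p$ and $q$ are strongly $\star$-Wilf-equivalent.
\item[\rm(ii)] $a_n^H(p)=a_n^H(q)$ for all $n\le k+3$ and
$H\subseteq[n]$.
\item[\rm(iii)] $p$ and $q$ are connected by a sequence of exchanges
$(\mathrm A)$, $(\mathrm A')$, $(\mathrm B)$, $(\mathrm B')$ and
$(\mathrm C)$.
\end{enumerate}
\end{thm}

The last two results are converses to the theorems of Rubey and
Kasraoui.

\begin{thm}\label{thm-moon}
Distinct patterns $p,q\in S_k$ are avoided by equally many transversals
of every moon polyomino if and only if $\{p,q\}=\{I_k,J_k\}$.
\end{thm}

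\begin{thm}\label{thm-stat}
The numbers of occurrences of distinct patterns $p$ and $q$ are
equidistributed over the transversals of every moon polyomino if and
only if $\{p,q\}=\{12,21\}$.
\end{thm}

\begin{exa}
\emph{Let $p=21453=21\oplus231$. On moon polyominoes $p$ is alone in
its class. On Ferrers shapes its class is $\{21453,12453\}$. On
rectangles the complements $45213$ and $54213$ are added. For partial
permutations one also adds $21534$, $12534$ and their complements.}
\end{exa}

\section{Equivalences for Words and Graphs}

We begin with words. A filling of a rectangle with no empty row encodes
the word whose $i$-th letter is the column of the $1$ in the $i$-th row
from the bottom. The column sums are the multiplicities of the letters,
and the filling avoids $p$ exactly when the word avoids $p^{-1}$.
Inversion preserves $(\mathrm A)$ and $(\mathrm A')$ and turns
complementation into reversal. Thus Theorem \ref{thm-rect} classifies
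permutation patterns up to the relation called \emph{strong
Wilf-equivalence for words} in \cite{GKZ}.

\begin{cor}
Two permutation patterns are avoided by equally many rearrangements of
every multiset if and only if they are connected by exchanges
$(\mathrm A)$, $(\mathrm A')$ and reversals.
\end{cor}

In the same way, Theorem \ref{thm-ferrers} classifies permutation
patterns up to \emph{shape-Wilf-equivalence for words}.

We turn to graphs. De Mier \cite{deMier} identified ordered multigraphs
with prescribed left and right degrees with $\mathbb{N}$-fillings of
Ferrers shapes with prescribed row and column sums. She showed that
$(\mathrm A)$ preserves the number of such fillings that avoid a
pattern. Our fillings are those with row sums at most one. Hence, by
Theorem \ref{thm-ferrers}, the exchange $(\mathrm A)$ generates all
equivalences between permutation matrices in her setting too.

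The classes can be counted from the normal forms in Subsection 4.2. Let
$\Phi=\sum_{k\ge0}k!\,x^k$, so that $C=1-1/\Phi$ counts the nonempty
permutations that are not proper direct sums. For $k\ge2$, the number
of classes in $S_k$ is $k!-\sum_{j=0}^{k-2}j!$ for Ferrers shapes. It is
\[
[x^k]\,(E^2\Phi+C)-k!/2
\]
for rectangles, where $E=C-x^2/(1-x)$. The same expression with $E-x^3$
in place of $E$ applies to partial permutations. The first values are
as follows.
\[
\begin{array}{l|rrrrr}
k&2&3&4&5&6\\ \hline
\text{partial permutations}&1&1&5&43&294\\
\text{rectangles}&1&1&7&45&301\\
\text{Ferrers shapes}&1&4&20&110&686\\
\text{moon polyominoes}&1&5&23&119&719
\end{array}
\]

\section{Proofs of Theorems \ref{thm-rect}, \ref{thm-ferrers} and
\ref{thm-partial}}

A column with very many $1$'s acts as a hole, and a hole at one end of
a partial permutation has the effect of deleting the entry at that end
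of the pattern. This makes an induction on the length of the pattern
possible. After recalling known results and describing normal forms, we
obtain in Subsection 4.3 invariants from partial permutations with
three or four non-hole entries. They handle the inductive step apart
from one infinite family of pairs and one sporadic pair, which are
separated in Subsection 4.4.

\subsection{Known results}

For a set $T$ of columns, the mixed statistics of \cite{CWYZ} are
\begin{align*}
\gamma(T;M)&=\#\{\text{NE chains with left cell in }T\}
 +\#\{\text{SE chains with left cell not in }T\},\\
\delta(T;M)&=\#\{\text{NE chains with right cell in }T\}
 +\#\{\text{SE chains with right cell not in }T\}.
\end{align*}

\begin{thm}\label{known}
\begin{enumerate}
\item[\rm(a)] {\rm(\cite[proof of Theorem 13]{Kra},
\cite[Lemma 2.1]{JM})} $I_j$ and $J_j$ are equirestrictive on Ferrers
shapes. If $p$ and $q$ are equirestrictive on Ferrers shapes, then so
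are $p\oplus\beta$ and $q\oplus\beta$.
\item[\rm(b)] {\rm(\cite{CJJK})} Two patterns related by $(\mathrm A)$
or $(\mathrm B)$ are strongly $\star$-Wilf-equivalent.
\item[\rm(c)] {\rm(\cite[Section 3]{GKZ})} Among the rearrangements of
$1223445$, exactly $908$ avoid $2314$ and exactly $909$ avoid $3124$.
\item[\rm(d)] {\rm(\cite{CWYZ})} For a moon polyomino $\M$ and any
$T$, each of $\gamma(T;M)$ and $\delta(T;M)$ has the same distribution
on $\F(\M,\bve,\s)$ as the number of SE chains.
\end{enumerate}
\end{thm}

Part (a) is restated in \cite{GKZ} for transposed fillings without
empty rows or columns. This is equivalent, since transposition inverts
the patterns and empty lines can be deleted.

\subsection{Normal forms}

Write $p\sim q$ for condition (iii) of Theorem \ref{thm-partial} and
$p\approx q$ for condition (ii). Both relations are preserved when one
pattern is complemented, and when both patterns are reversed. Let $p^-$
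and ${}^-p$ be the types of $p_1\cdots p_{k-1}$ and $p_2\cdots p_k$.

Every permutation is uniquely a direct sum of sum-indecomposable
permutations, its \emph{blocks}. Let $k\ge2$ and $p_1<p_k$. If $p$ has
one block, put $N_0(p)=N(p)=p$. Otherwise, obtain $N_0(p)$ by replacing
each of the two end blocks by $I_j$ if it equals some $J_j$. Obtain
$N(p)$ by replacing, in addition, an end block $312$ by $231$. If
$p_1>p_k$, put $N_0(p)=N_0(p^c)$ and $N(p)=N(p^c)$.

Each exchange preserves $N$. This is immediate for $(\mathrm C)$ and
when $\beta$ is nonempty, and for empty $\beta$ it follows from
$N(J_k)=I_k$ and $N(231)=N(312)=123$. Since $p\sim N(p)$, we have
$p\sim q$ if and only if $N(p)=N(q)$. Likewise, $p$ and $q$ are
connected by $(\mathrm A)$, $(\mathrm A')$, $(\mathrm C)$ if and only
if $N_0(p)=N_0(q)$. In what follows the block $1=J_1$ counts as
decreasing.

\begin{lem}\label{lem-blocks}
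Let $u\sim v$ be distinct permutations in $S_m$ with $u_1<u_m$ and
$v_1<v_m$. Then each has at least two blocks. Their first blocks are
equal, or are both decreasing, or are $231$ and $312$, and the same
holds for their last blocks. If $u_1=v_1$, then for some nonempty
$\beta$,
\[
\{u,v\}=\{\beta\oplus231,\ \beta\oplus312\}\quad\text{or}\quad
\{u,v\}=\{\beta\oplus J_b,\ \beta\oplus I_{b-c}\oplus J_c\},\quad
1\le c<b.
\]
\end{lem}

\pf If $u$ or $v$ has one block, then so does $N(u)=N(v)$, which forces
$u=v$. The claim on end blocks follows from the definition of $N$. If
$u_1=v_1$, then the first blocks have the same first entry and hence
are equal. A permutation is recovered from its normal form and its two
end blocks, so the last blocks differ. This gives the stated forms.
\qed

\subsection{Partial permutations with few non-hole entries}

If a partial permutation with at most $k$ holes contains $p\in S_k$,
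then some occurrence uses all the holes. Indeed, we may add an unused
hole to an occurrence and drop the used non-hole entry nearest to it;
the other non-hole entries keep their roles. In length $k+1$ it is
therefore enough to test the subsequences that omit one non-hole entry.

The first lemma is a local form of the connection between holes and
Baxter permutations found in \cite{CJJK}.

\begin{lem}\label{lem-three}
Let $p\approx q$ and $2\le i\le k-2$. The condition
\begin{equation}\label{jump}
p_i<p_k<p_1<p_{i+1}\quad\text{or}\quad p_i>p_k>p_1>p_{i+1}
\end{equation}
holds for $p$ if and only if it holds for $q$.
\end{lem}

\pf Take length $k+1$, with non-hole entries $a,b,c$ at positions
$1,i+1,k+1$. To avoid $p$, the pairs $(b,c)$, $(a,c)$, $(a,b)$ must be
ordered oppositely to $(p_i,p_k)$, $(p_1,p_k)$, $(p_1,p_{i+1})$. These
three requirements are cyclic exactly when \eqref{jump} holds. The
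number of avoiders is $0$ in that case and $1$ otherwise. \qed

Call a quadruple $(x,y,z,t)$ of distinct numbers \emph{critical} if
$xyz$ is not monotone and $x$ lies between $z$ and $t$. The critical
types are
\[
2314,\quad2413,\quad2431,\quad3241,\quad3142,\quad3124.
\]
For $1\le i<j\le k-2$, let $c_{i,j}(p)$ be the number of $p$-avoiding
partial permutations of length $k+1$ whose non-hole positions are
$i,i+1,j+1,k+1$. If $p\approx q$, then $c_{i,j}(p)=c_{i,j}(q)$.

\begin{lem}\label{lem-four}
\begin{enumerate}
\item[\rm(a)] Suppose that neither $p_i$ nor $p_k$ lies between
$p_{i+1}$ and $p_j$. Then $c_{i,j}(p)=13$ if
$(p_i,p_{i+1},p_{j+1},p_k)$ is critical, and $c_{i,j}(p)=14$ otherwise.
\item[\rm(b)] If $p\approx q$ and $i\le k-3$, then
$(p_i,p_{i+1},p_{i+2},p_k)$ is critical if and only if
$(q_i,q_{i+1},q_{i+2},q_k)$ is.
\item[\rm(c)] If $k\ge5$ and $p_1p_2p_3p_4p_k$ has type $32451$ or
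$32541$, then $c_{1,3}(p)=14$.
\end{enumerate}
\end{lem}

\pf The number $c_{i,j}(p)$ counts the permutations $abcd\in S_4$ in
which neither $bcd$ nor $acd$ has the type of $p_ip_jp_k$, $abd$ does
not have the type of $p_ip_{i+1}p_k$, and $abc$ does not have the type
of $p_ip_{i+1}p_{j+1}$.

In (a), write the quadruple as $(x,y,z,t)$. By complementing, assume
$x<y$. The hypothesis says that all three triples ending in $d$ must
avoid the type of $xyt$. For each type of $abc$, the number of ways to
choose the relative value of $d$ subject to this is as follows.
\[
\begin{array}{c|cccccc}
xyt\ \backslash\ abc&123&132&213&231&312&321\\ \hline
123&2&2&3&3&2&4\\
132&2&2&2&3&3&4\\
231&2&3&2&2&3&4
\end{array}
\]
Each row sums to $16$, and we must remove the column given by the type
of $xyz$, which is $123$, $132$ or $231$. The removed entry is $3$ when
$xyzt$ has type $2314$, $2413$ or $2431$, and is $2$ otherwise. This
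proves (a), and (b) is the case $j=i+1$.

In (c), the forbidden types are $231$ for $bcd$ and $acd$, $321$ for
$abd$, and $213$ for $abc$. The six types of $abc$, in the order above,
contribute $2+3+0+4+3+2=14$. \qed

\subsection{The exceptional pairs}

The next proof groups permutations by their left-to-right minima and
right-to-left maxima, a method used for $1234$ and $1324$ by B\'ona
\cite{Bona} and by Burstein and Pantone \cite{BP}. In the presence of a
hole, the method leads to the mixed statistics.

\begin{prop}\label{prop-exc}
\begin{enumerate}
\item[\rm(a)] For $m\ge2$ we have
$a_{m+5}^{\emptyset}(1\oplus J_m\oplus1)>a_{m+5}^{\emptyset}(I_{m+2})$.
\item[\rm(b)] We have $a_8^{\{4\}}(13425)>a_8^{\{4\}}(14235)$.
\end{enumerate}
\end{prop}

\pf We first reduce (b) to a form parallel to (a). A partial permutation
in (b) has three \emph{left} entries, a hole, and four \emph{right}
entries. An occurrence may be assumed to use the hole, as its $r$-th
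entry with $r\le4$. The other four entries then have the following
types, where the bar marks the hole.
\[
\begin{array}{c|cccc}
&r=1&r=2&r=3&r=4\\ \hline
13425&|2314&1|324&13|24&123|4\\
14235&|3124&1|234&13|24&132|4
\end{array}
\]
Call an occurrence \emph{internal} if $r\ge2$. We claim that the number
of partial permutations with an occurrence, but no internal occurrence,
is the same for both patterns. In such a partial permutation the right
entries have type $2314$ or $3124$, respectively. Fix their values
$v_1<v_2<v_3<v_4$. For both patterns, excluding $r=2$ means that all
left entries exceed $v_1$. For both, excluding $r=3$ means that no
$v_i$ lies between the members of an increasing pair of left entries
smaller than $v_4$. Under these conditions, an occurrence with $r=4$
means that the left entries lie in one gap $(v_i,v_{i+1})$ and have type
$123$ or $132$, respectively. These two events are equinumerous, which
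proves the claim. In (b) we may thus count only internal occurrences,
and we set $m=2$.

In (a), let $L$ and $R$ be the sets of left-to-right minima and
right-to-left maxima. In (b), let $L$ contain only the left-to-right
minima among the left entries, and $R$ only the right-to-left maxima
among the right entries. View entries as points in the plane. A point
is \emph{inner} if it is strictly northeast of a member of $L$ and
strictly southwest of a member of $R$.

Fix the positions and values of the entries that are not inner. The $n$
remaining positions and values form an $n\times n$ grid; let $\B$ be
its set of inner cells. Rearranging the inner entries within $\B$
changes neither $L$ nor $R$. So the permutations with the given
non-inner entries correspond to the transversals of $\B$. A rectangle
of the grid lies in $\B$ exactly when a single member of $L$ is
southwest of it and a single member of $R$ is northeast of it.
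Consequently, in (a) we compare the transversals of $\B$ avoiding $J_m$
with those avoiding $I_m$. In (b), let $T$ be the set of columns to the
left of the hole and $\bar T$ its complement. By the table, we compare
the transversals $M$ with $\delta(T;M)=0$ and those with
$\gamma(\bar T;M)=0$. In all four cases, the condition forbids exactly
one transversal of each $m\times m$ subgrid contained in $\B$.

If $\B$ contains the southwest or the northeast corner of the grid,
then it is a Ferrers shape, possibly rotated by $180$ degrees. The two
counts then agree by Theorem \ref{known}(a) and (d). They also agree if
$n=0$.

Suppose that both corners are missing. Choose $l,l'\in L$ southwest of
the leftmost and of the lowest inner entry, respectively. Then $l\neq
l'$, and the first column of the grid lies between them. In the same
way we find two members of $R$, each northeast of an inner entry. These
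four entries are distinct and not inner, so $n\le m+1$. An $m\times m$
subgrid of $\B$ must miss both corners. It can exist only if $n=m+1$,
and then it is the northwest square $S$ or the southeast square $S'$ of
the grid. A transversal of either square extends uniquely to the grid,
by the opposite corner cell. Hence the counts agree unless $\B$ contains
both $S$ and $S'$. In that case one transversal of $\B$ is excluded if
both forbidden transversals are decreasing, and two are excluded
otherwise.

In (a), therefore, $J_m$ excludes one transversal and $I_m$ excludes
two. In (b), the three left positions are those of $l$, the first
column, and $l'$, so $T$ is the first column. Thus $13425$ forbids the
SE chain in both $S$ and $S'$, while $14235$ forbids the NE chain in
$S'$. Again the numbers excluded are one and two. Finally, this case
does arise, from
\[
3,\ m+4,\ 1,\ m+2,\ m+1,\ \ldots,\ 4,\ m+5,\ 2,\ m+3
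\]
in (a), and from $361\diamond4725$ in (b). \qed

\subsection{Proof of Theorem \ref{thm-partial}}

Say that $p$ and $q$ \emph{agree} at $(i,j)$ if $p_i-p_j$ and $q_i-q_j$
have the same sign.

\begin{lem}\label{lem-align}
Let $k\ge4$, $p\approx q$, $p^-\sim q^-$ and $p\not\sim q$. Then one of
$p,q$ can be replaced by a $\sim$-equivalent permutation so that the
two agree at all pairs $(1,j)$ with $1<j<k$, or at none of them. The
replacement only rearranges an initial segment of length at most $k-2$
whose values form an interval.
\end{lem}

\pf The statement is unaffected by complementing either pattern, so
assume $p_1<p_{k-1}$ and $q_1<q_{k-1}$. It suffices to make the first
blocks of $p^-$ and $q^-$ equal. If they differ, Lemma \ref{lem-blocks}
leaves two cases, up to interchanging $p$ and $q$.

\medskip\noindent\textbf{Case 1.} The first blocks of $p^-$ and $q^-$
are $231$ and $312$. Then $k\ge5$, $q_2q_3q_4$ is increasing, and
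$p_3<p_2<p_4$. Lemma \ref{lem-four}(b) gives $p_k>p_2$. Hence
$p=231\oplus\beta$, and we replace it by $312\oplus\beta$.

\medskip\noindent\textbf{Case 2.} The first blocks are $J_a$ and $J_b$,
with $b<a\le k-2$. Here $p_a<p_1<p_{a+1}$, while $q_1$ is smaller than
both $q_a$ and $q_{a+1}$. By Lemma \ref{lem-three}, $p_k$ is not between
$p_a$ and $p_1$. If $p_k>p_1$, then $p=J_a\oplus\beta$, and we replace
it by $J_b\oplus I_{a-b}\oplus\beta$. It remains to exclude $p_k=1$.

If $p_k=1$, then $(p_{a-1},p_a,p_{a+1},p_k)$ has the critical type
$3241$, so $(q_{a-1},q_a,q_{a+1},q_k)$ is critical too. Position $a$ is
a block by itself in $N(p^-)=N(q^-)$, and it is not in the first block
of $q^-$. So in $q^-$ it is a block by itself or lies in a decreasing
last block. Since $q_{a-1}q_aq_{a+1}$ is not monotone, $q^-$ has a
decreasing last block starting at position $a$. Criticality now gives
$q_k<q_{a-1}$.

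Suppose $a\ge3$. Since $p_{a-2}p_{a-1}p_a$ is monotone,
$(q_{a-2},q_{a-1},q_a,q_k)$ is not critical, which forces
$q_{a-2}<q_{a-1}$. Lemma \ref{lem-four}(a) then gives
$c_{a-2,a}(p)=13$ and $c_{a-2,a}(q)=14$, a contradiction. If $a=2$ and
$k\ge5$, then $c_{1,3}(q)=13$ by Lemma \ref{lem-four}(a), while
$c_{1,3}(p)=14$ by Lemma \ref{lem-four}(c). If $a=2$ and $k=4$, then
$p=3241$ and $q=2431$. Their complements are related by $(\mathrm B)$,
contrary to $p\not\sim q$. \qed

\noindent\emph{Proof of Theorem \ref{thm-partial}.} Complementation
preserves $a_n^H$, and reversal reflects $H$. So Theorem
\ref{known}(b) shows that (iii) implies (i). Clearly (i) implies (ii).
We prove that $p\approx q$ implies $p\sim q$ by induction on $k$. For
$k\le3$, all patterns in $S_k$ are $\sim$-equivalent.

Let $k\ge4$, and suppose that $p\approx q$ but $p\not\sim q$. A partial
permutation $\pi\diamond$ avoids $p$ exactly when $\pi$ avoids $p^-$.
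Hence $p^-\approx q^-$, and by induction $p^-\sim q^-$. Similarly
${}^-p\sim{}^-q$. These conclusions remain valid if $p$ or $q$ is
replaced by a $\sim$-equivalent permutation.

Apply Lemma \ref{lem-align}, and then apply it to the reversed
patterns. The second replacement changes no comparison with the first
entry. After complementing $q$ if necessary, we reach the following
situation:
\begin{quote}
$p$ and $q$ agree at all $(1,j)$ with $1<j<k$, and they agree at all or
at none of the $(j,k)$ with $1<j<k$.
\end{quote}
Call the positions $2,\dots,k-1$ \emph{interior}. Let $G$ be the graph
on these positions whose edges are the pairs where $p$ and $q$
disagree. Apply Lemma \ref{lem-blocks} to $p^-$ and $q^-$, complementing
both if needed. It shows that $G$ is empty or \emph{final}, meaning that
its edges are
\begin{itemize}
\item $\{k-3,k-2\}$ and $\{k-2,k-1\}$, where $k\ge5$; or
\item all pairs in $[t,k-1]$ not contained in $[t',k-1]$, where
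$2\le t<t'\le k-1$.
\end{itemize}
A final graph has an edge at $k-1$. If $G$ also has an edge at $2$, then
$\beta=1$ in Lemma \ref{lem-blocks}, so $p_1$ is below all interior
entries or above all of them. Call the mirror image of a final graph
\emph{initial}. The same reasoning applies to ${}^-p$ and ${}^-q$, or
to ${}^-p$ and $({}^-q)^c$. Thus $G$ is empty or initial in Case 1
below, and its complement $\bar G$ is empty or initial in Case 2.

\medskip\noindent\textbf{Case 1.} $p$ and $q$ agree at all $(j,k)$ with
$1<j<k$.

If $G$ is nonempty, it is both initial and final. Hence it is complete,
or $k=5$ and it is the path $2,3,4$. Moreover, each of $p_1,p_k$ is
below all interior entries or above all of them.

The last assertion also holds if $G$ is empty. In that case $p\ne q$
forces disagreement at $(1,k)$, so $p_1$ and $p_k$ are consecutive
values and $q$ is obtained by interchanging them. If two adjacent
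interior entries were on opposite sides of these values, then
\eqref{jump} would hold for exactly one of $p,q$, contrary to Lemma
\ref{lem-three}.

Complementing both patterns if necessary, assume that $p_1$ is below
the interior entries. By Lemma \ref{lem-blocks}, the interiors of $p$
and $q$ have the same type, or types $I_{k-2}$ and $J_{k-2}$, or types
$231$ and $312$. If $p_k$ is above the interior entries, then $\{p,q\}$
is one of the pairs separated by Proposition \ref{prop-exc}. Therefore
\[
\{p_1,p_k\}=\{q_1,q_k\}=\{1,2\}.
\]

Suppose $p_1=q_1$. Then $G$ is nonempty, so it contains $\{2,3\}$ and
$\{k-2,k-1\}$. Reversing both patterns if necessary, assume
$p_1=q_1=2$. The quadruple $(2,p_2,p_3,1)$ is critical exactly when
$p_2>p_3$, and likewise for $q$. This contradicts Lemma
\ref{lem-four}(b).

So we may assume $p_1=q_k=1$ and $p_k=q_1=2$. By Lemma
\ref{lem-four}(a) we have $c_{1,k-2}(p)=14$, and then
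$c_{1,k-2}(q)=14$ forces $q_2<q_{k-1}$. The same argument for the
reversed patterns gives $p_2>p_{k-1}$. Thus $\{2,k-1\}$ is an edge, $G$
is complete, $p=1\oplus J_{k-1}$ and $q=23\cdots k1$. Both have normal
form $I_k$, contrary to $p\not\sim q$.

\medskip\noindent\textbf{Case 2.} $p$ and $q$ disagree at all $(j,k)$
with $1<j<k$.

Reversing both patterns and complementing $q$ preserves our
assumptions, and replaces $G$ by the mirror image of $\bar G$. So we may
assume that $\{2,k-1\}$ is an edge of $G$. Then $G$ is of the second
kind with $t=2$. Hence $\bar G$ has no edge at $2$, so it is not
initial and must be empty. After complementing both patterns and
interchanging them if needed, we have $p^-=I_{k-1}$ and
$q^-=1\oplus J_{k-2}$. There are three possibilities for $p_k$.
\begin{itemize}
\item If $p_k=k$, then $p=I_k$ and $q_k<q_{k-1}$. Either
$q=1\oplus J_{k-1}\sim p$, or $q_k=1$ and $(q_1,q_2,q_3,q_k)$ is
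critical, contrary to Lemma \ref{lem-four}(b).
\item If $p_k=1$, then $p\sim I_k$ and $q=1\oplus J_{k-2}\oplus1$.
Thus $q\approx I_k$, contrary to Proposition \ref{prop-exc}(a).
\item Otherwise $(p_k,p_{k-1},p_{k-2},p_1)$ and
$(q_k,q_{k-1},q_{k-2},q_1)$ have types $3421$ and $3241$ if
$p_k>p_{k-2}$, and types $2431$ and $4231$ if $p_k<p_{k-2}$. Exactly
one of the two is critical. This contradicts Lemma \ref{lem-four}(b)
for the reversed patterns.
\end{itemize}
Every case is impossible, and the induction is complete. \qed

\subsection{Proof of Theorems \ref{thm-rect} and \ref{thm-ferrers}}

\begin{lem}\label{lem-limit}
Let $k\ge2$, and let $p,q\in S_k$ be equirestrictive on rectangles. Then
$p$ and $q$ are strongly $\star$-Wilf-equivalent, and $p^-$ and $q^-$
are equirestrictive on rectangles.
\end{lem}

\pf For $1\le j\le n$, place $s_j$ independent uniform points on the
segment $\{j\}\times(0,1)$. Ranking the points by height gives a
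uniformly random filling of a rectangle with column sums $\s$ and no
empty row. It avoids $p$ and $q$ with equal probability. Fix
$H\subseteq[n]$ and let $s_j\to\infty$ for $j\in H$. The points on these
segments become dense almost surely. So the probability of avoiding $p$
tends to the probability that no occurrence can be formed when any
height is available in the columns of $H$. If $s_j=1$ for $j\notin H$,
the limit is $a_n^H(p)/(n-|H|)!$. If $H=\{n\}$, it is the probability
that the first $n-1$ columns avoid $p^-$. Empty rows have no effect on
avoidance, so both claims follow. \qed

\noindent\emph{Proof of Theorem \ref{thm-rect}.} The exchange
$(\mathrm A)$ gives equirestrictive patterns by Theorem
\ref{known}(a). Rotating the rectangle gives $(\mathrm A')$, and
reversing the order of its nonempty rows gives $(\mathrm C)$.

Conversely, let $p,q$ be equirestrictive on rectangles. Using
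$(\mathrm C)$, assume $p_1<p_k$ and $q_1<q_k$, and suppose $p\ne q$. By
Lemma \ref{lem-limit} and Theorem \ref{thm-partial} we have $p\sim q$,
so Lemma \ref{lem-blocks} applies. If the first blocks were $231$ and
$312$, repeated use of Lemma \ref{lem-limit} would make $2314$ and
$3124$ equirestrictive on rectangles. These two patterns are inverse to
each other, so this contradicts Theorem \ref{known}(c). By rotation, the
last blocks are not $231$ and $312$ either. Hence $N(p)=N(q)$ implies
$N_0(p)=N_0(q)$. \qed

\noindent\emph{Proof of Theorem \ref{thm-ferrers}.} One direction is
Theorem \ref{known}(a). If $p,q$ are equirestrictive on Ferrers shapes,
the same result shows that $p\oplus1$ and $q\oplus1$ are equirestrictive
on rectangles. Thus $N_0(p\oplus1)=N_0(q\oplus1)$ by Theorem
\ref{thm-rect}. Now $N_0(p\oplus1)=p^*\oplus1$, where $p^*$ is obtained
from $p$ by at most one exchange $(\mathrm A)$, and similarly for $q$.
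Hence $p^*=q^*$. \qed

\section{Transversals of Moon Polyominoes}

Rubey \cite{Rubey} proved that the number of $01$-fillings of a moon
polyomino with given row sums and given length of the longest northeast
chain is unchanged when the columns are reordered to form another moon
polyomino. Reversing the columns shows that $I_k$ and $J_k$ are avoided
by equally many fillings with one $1$ in each row. Inclusion--exclusion
over the empty columns gives the same for transversals. This is the
``if'' part of Theorem \ref{thm-moon}. The ``if'' part of Theorem
\ref{thm-stat} is due to Kasraoui \cite{Kas}, and is contained in
Theorem \ref{known}(d). We prove the converses using shapes with at most
three maximal rectangles.

\subsection{Windows}

For a permutation $\pi$, let $\pi[i;w]$ be the type of the entries in
positions $i,\dots,i+w-1$. Let $\pi\langle j;w\rangle$ be the type of
the subsequence of entries with values $j,\dots,j+w-1$. Fix
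$w\le k\le n$ and indices $i,j\le n-w+1$ and $i',j'\le k-w+1$. For
$\pi\in S_n$ put
\[
f_p(\pi)=\chi\bigl(\pi[i;w]=p\langle j';w\rangle\bigr),\qquad
g_p(\pi)=\chi\bigl(\pi\langle j;w\rangle=p[i';w]\bigr),
\]
where $\chi$ is $1$ on true statements and $0$ on false ones.

\begin{lem}\label{lem-window}
Suppose that $p,q\in S_k$ are avoided by equally many transversals of
every moon polyomino. Then the sums of $1$, $f_p$, $g_p$ and $f_pg_p$
over the $p$-avoiding permutations in $S_n$ equal the corresponding sums
for $q$.
\end{lem}

\pf Let $Z$ be a square of side $n+k-w$, with rows numbered from the
bottom. Form a rectangle $A$ by extending columns $i,\dots,i+k-1$ of $Z$
by $k-w$ rows, of which $j'-1$ are below $Z$ and the rest above. Form a
rectangle $B$ by extending rows $j,\dots,j+k-1$ of $Z$ by $k-w$ columns,
of which $i'-1$ are left of $Z$ and the rest right of it. The union
$\M=A\cup Z\cup B$ is a moon polyomino, and each rectangle in $\M$ lies
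in $A$, $Z$ or $B$.

A transversal of $\M$ induces permutations $\alpha\in S_k$,
$\pi\in S_n$ and $\beta\in S_k$ on $A$, $Z$ and $B$. They satisfy
\[
\alpha\langle j';w\rangle=\pi[i;w],\qquad
\beta[i';w]=\pi\langle j;w\rangle.
\]
Each such triple comes from exactly one transversal: $\alpha$ and
$\beta$ determine the $1$'s outside $Z$, and $\pi$ occupies the
remaining rows and columns. Given $\pi$, there are $h=k!/w!$ choices for
each of $\alpha$ and $\beta$. So the number of $p$-avoiding transversals
is
\[
\sum_{\pi\text{ avoids }p}(h-f_p(\pi))(h-g_p(\pi)).
\]
Omitting $B$ and giving $Z$ only $n$ rows yields $\sum(h-f_p)$ in the
same way. The transposed construction yields $\sum(h-g_p)$, and the
$n\times n$ square yields $\sum1$. These four numbers determine the four
sums. \qed

We use this lemma with $n=k$ and $n=k+1$. Let $p^{a,b}\in S_{k+1}$ be
obtained from $p$ by inserting a new entry with position $a$ and value
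$b$. Let $p^{c\uparrow}$ and $p^{c\downarrow}$ be obtained by
\emph{doubling} $p_c$, that is, replacing it by an increasing or a
decreasing pair of consecutive values. The next lemma is a weighted form
of the classical fact that $k^2+1$ permutations in $S_{k+1}$ contain
$p$; see \cite{RW}.

\begin{lem}\label{lem-insert}
For any function $\varphi$ on $S_{k+1}$,
\[
\sum_{\pi\text{ contains }p}\varphi(\pi)=
\sum_{a,b=1}^{k+1}\varphi(p^{a,b})
-\sum_{c=1}^k\bigl(\varphi(p^{c\uparrow})+\varphi(p^{c\downarrow})\bigr).
\]
\end{lem}

\pf Call a position of $\pi$ removable if its deletion leaves the type
$p$. If $a<a'$ are removable, then for $a\le l<a'$ we have
$\pi_l-\chi(\pi_l>\pi_{a'})=\pi_{l+1}-\chi(\pi_{l+1}>\pi_a)$, so
$|\pi_l-\pi_{l+1}|=1$. Hence the removable positions form an interval.
The coefficient of $\varphi(\pi)$ on the right is the size of this
interval minus its number of adjacent pairs. This is $1$ if the interval
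is nonempty and $0$ otherwise. \qed

\subsection{Proof of Theorem \ref{thm-moon}}

Let $p,q$ satisfy the hypothesis of Lemma \ref{lem-window}. We may
assume $k\ge3$. Put $d_i(\pi)=\mathrm{sgn}(\pi_{i+1}-\pi_i)$ and
$d_j^*(\pi)=d_j(\pi^{-1})$. The sum of $f_p$ over all of $S_n$ is
$n!/w!$. So Lemma \ref{lem-window} with $n=k$ gives
\begin{equation}\label{match}
p[i;w]=p\langle j;w\rangle\iff q[i;w]=q\langle j;w\rangle
\end{equation}
for all $i,j$. Taking $w=2$, we find a sign $\varepsilon$ such that
\[
d_i(q)=\varepsilon\,d_i(p)\quad\text{and}\quad
d_i^*(q)=\varepsilon\,d_i^*(p)\qquad(1\le i<k).
\]
Theorem \ref{thm-moon} follows from the next two propositions.

\begin{prop}
If $\varepsilon=1$, then $p=q$.
\end{prop}

\pf Write $d_i,d_j^*$ for the common signs of $p$ and $q$, and set them
to $0$ at the indices $0$ and $k$. For $w=2$ and $n=k+1$ we have
$f_p=f_q$ and $g_p=g_q$. By Lemma \ref{lem-window}, the numbers
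\[
Q_{ij}=\sum_{\pi\in S_{k+1}\text{ contains }p}d_i(\pi)\,d_j^*(\pi),
\qquad 1\le i,j\le k,
\]
are unchanged when $p$ is replaced by $q$. We evaluate them by Lemma
\ref{lem-insert}.

The sign $d_i(p^{a,b})$ is $d_{i-1}$ for $a<i$ and $d_i$ for $a>i+1$.
For $a=i$ it is $+1$ exactly when $p_i\ge b$, and for $a=i+1$ it takes
the opposite value. The transposed statements hold for $d_j^*$. Thus the
terms with exactly one of $a\in\{i,i+1\}$ and $b\in\{j,j+1\}$ cancel in
pairs. The four terms with both sum to $4\chi(p_i=j)$. The terms with
neither sum to a number $K_{ij}$ that depends only on the common signs.

Define a $k\times k$ matrix $D$ by $D_{ic}=d_{i-1}$ for $c<i$,
$D_{ii}=0$, and $D_{ic}=d_i$ for $c>i$. Define $D^*$ in the same way
from the $d^*_j$. The two doublings of $p_c$ together contribute $2$ if
$(c,p_c)=(i,j)$, and $2D_{ic}D^*_{j,p_c}$ otherwise. With
$P_{ij}=\chi(p_i=j)$, we obtain
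\[
Q=K+2P-2DP(D^*)^{\mathsf T}.
\]
Hence the permutation matrix of $p$ minus that of $q$ is a matrix $X$
with $X=DX(D^*)^{\mathsf T}$.

If a vector $x$ has sum zero and partial sums $\xi_i$, then
$(Dx)_i=d_{i-1}\xi_{i-1}-d_i\xi_i$, so $Dx$ has partial sums
$-d_i\xi_i$. All rows and columns of $X$ sum to zero. Therefore the
numbers $\Delta(i,j)=\sum_{a\le i,\,b\le j}X_{ab}$ satisfy
\[
\Delta(i,j)=d_i\,d_j^*\,\Delta(i,j).
\]
Suppose $p\ne q$. Interchanging them if necessary, choose $j$ and a
maximal nonempty interval $[r,s]$ of indices $i$ with $\Delta(i,j)>0$.
Then $s<k$, and $d_i=d_j^*$ throughout $[r,s]$. So $p$ and $q$ are
monotone in the same direction on positions $r,\dots,s+1$. On the other
hand, maximality gives $p_r\le j<q_r$ and $q_{s+1}\le j<p_{s+1}$. Thus
$p_r<p_{s+1}$ and $q_r>q_{s+1}$, a contradiction. \qed

\begin{prop}
If $\varepsilon=-1$, then $\{p,q\}=\{I_k,J_k\}$.
\end{prop}

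\pf Suppose that $p$ is not monotone. Choose $j$ with
$d_j^*(p)\ne d_{j+1}^*(p)$, and put $\rho=p\langle j;3\rangle$ and
$\rho'=q\langle j;3\rangle$. One of $\rho,\rho'$ lies in $\{132,312\}$
and the other in $\{213,231\}$.

Fix $1\le i<k$. By Lemma \ref{lem-window}, the number of
$\pi\in S_{k+1}$ that contain $p$ and satisfy $\pi[i;3]=\rho$ equals the
corresponding number for $q$ and $\rho'$. Expand both by Lemma
\ref{lem-insert}. For an insertion at a position outside
$\{i,i+1,i+2\}$, or a doubling with $c\notin\{i,i+1\}$, the window
$\pi[i;3]$ is $p[i-1;3]$ or $p[i;3]$. By \eqref{match}, these terms
contribute equally for $p$ and $q$. Put $m_i=\min(p_i,p_{i+1})$ and
$M_i=\max(p_i,p_{i+1})$. The remaining terms contribute the following.
\[
\begin{array}{c|cccc}
\rho&132&312&231&213\\ \hline
p_i<p_{i+1}&k-m_i&k-(M_i-1)&m_i&M_i-1\\
p_i>p_{i+1}&m_i&M_i-1&k-m_i&k-(M_i-1)
\end{array}
\]
Indeed, let $\rho=132$. At an ascent, a new middle entry has
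$k+1-M_i$ possible values, a new last entry has $M_i-m_i$, and one
doubling is subtracted. At a descent, only a new first entry is
possible, with $m_i$ values. The other columns follow by reversal and
complementation.

Define $m_i'$ and $M_i'$ in the same way for $q$. The ascents of $p$ are
the descents of $q$. So the table shows that, after possibly
interchanging $p$ and $q$, one of the following holds for all $i$
simultaneously:
\[
m_i=m_i',\qquad\text{or}\qquad M_i=M_i',\qquad\text{or}\qquad
m_i+1=M_i'.
\]
We have $m_{i-1}=m_i$ exactly when $p_{i-1}>p_i<p_{i+1}$, that is, when
$i$ is a valley. In the first case $p$ and $q$ thus have the same
valleys. But the valleys of $q$ are the peaks of $p$, so $p$ has neither
and is monotone, a contradiction. The second case is symmetric.

In the third case, $q_i=p_i+1$ whenever $p_i$ is smaller than one of its
neighbors. Of three consecutive monotone entries of $p$, the two smaller
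ones would then keep their order in $q$. So $p$ is alternating. If $p_i$
exceeds a neighbor $p_l$, then $q_i<q_l=p_l+1$, that is,
$q_i\le p_l<p_i$. Hence at a local maximum of $p$, the difference
$p_i-q_i$ is at least the number of neighbors of position $i$. These
numbers add up to $k-1$. At each of the at most $\lceil k/2\rceil$ local
minima the difference is $-1$. Therefore
\[
0=\sum_i(p_i-q_i)\ge k-1-\lceil k/2\rceil .
\]
It follows that $k=3$ and that $p$ has two local minima. So $(p,q)$ is
$(132,213)$ or $(231,312)$. Reflecting the polyominoes interchanges
these two unordered pairs, so it suffices to separate $132$ from $213$.

This last fact is known \cite{Sta}, and is quickly checked. A
transversal of the $5\times5$ square without its northeast corner is
given by a permutation in $S_3$, a position for a new largest entry, and
a value for a new last entry. It avoids a pattern when both extensions
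do. This gives $4+4+9+9+16=42$ transversals avoiding $132$, and
$16+9+6+6+4=41$ avoiding $213$. Hence $p$ is monotone, and $q$ is
monotone in the opposite direction. \qed

\subsection{Proof of Theorem \ref{thm-stat}}

By Theorem \ref{thm-moon}, it remains to separate $I_k$ from $J_k$ for
$k\ge3$. Take the shape in the proof of Lemma \ref{lem-window} with
$w=2$, $n=k+1$ and $i=j=i'=j'=1$. Let $\occ_p$ denote the number of
occurrences of $p$. Since $w<k$, no occurrence lies in two of $A$, $Z$
and $B$. So the generating function of $\occ_p$ over the transversals is
\[
\sum_{\pi\in S_{k+1}}z^{\occ_p(\pi)}
\bigl(h+(z-1)f_p(\pi)\bigr)\bigl(h+(z-1)g_p(\pi)\bigr),
\qquad h=k!/2.
\]
Complementing $\pi$ shows that $\sum z^{\occ_p}$ and
$\sum z^{\occ_p}f_p$ are the same for $I_k$ and $J_k$. Reversing $\pi$
shows this for $\sum z^{\occ_p}g_p$. It is thus enough to prove that
$\sum z^{\occ_p}f_pg_p$ differs.

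By the proof of Lemma \ref{lem-insert}, the permutations in $S_{k+1}$
with exactly two occurrences are the $I_k^{c\downarrow}$ for $p=I_k$,
and the $J_k^{c\uparrow}$ for $p=J_k$, where $1\le c\le k$. In the first
case $f_pg_p=1$ unless $c=1$. In the second case $f_pg_p=1$ unless
$c\in\{1,k\}$. The coefficients of $z^2$ are therefore $k-1$ and $k-2$.
\qed

\end{document}
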